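\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Ome}{\Omega_{\mathrm e}}
\newcommand{\Omf}{\Omega_{\mathrm f}}
\newcommand{\Gac}{\Gamma_{\mathrm c}}
\newcommand{\Gaf}{\Gamma_{\mathrm f}}
\newcommand{\Gat}{\Gamma_{\mathrm t}}
\newcommand{\Gab}{\Gamma_{\mathrm b}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of exponential decay for an elastic body immersed in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
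\maketitle

\begin{abstract}
We consider a damped wave equation coupled across two free interfaces to the incompressible Navier-Stokes equations. Kukavica and O\.za\'nski proved that smooth solutions with small data decay exponentially and that the elastic body converges to a horizontal translate of its initial position. We give a short proof of this theorem. Elliptic estimates show that the dissipation controls the whole energy except for one term, which is recovered by an integration by parts in the solid. This yields a Lyapunov functional. No equipartition estimate for the coupled system and no ODE-type lemma are needed, and the widths of the fluid layers are arbitrary.
\end{abstract}

\noindent{\em Mathematics Subject Classification\/}: 35R35, 35Q30, 74F10

\noindent{\em Keywords\/}: fluid-structure interaction, Navier-Stokes equations, damped wave equation, exponential decay, Lyapunov functional

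\section{Introduction}\label{sec_intro}

We study the long-time behavior of a damped elastic layer lying between two layers of viscous incompressible fluid, in the model of Kukavica and O\.za\'nski~\cite{KO2}. Fix $\alpha,d_1,d_2>0$, and let $\T^2=\mathbb{R}^2/\mathbb{Z}^2$. Initially, the solid and the fluid occupy
\[
\Ome\coloneqq\T^2\times(0,1)
\quad\text{and}\quad
\Omf\coloneqq\Omega_1\cup\Omega_2,
\qquad
\Omega_1\coloneqq\T^2\times(1,1+d_1),\quad
\Omega_2\coloneqq\T^2\times(-d_2,0).
\]
Their common boundary $\Gac$ consists of $\Gat\coloneqq\{x_3=1\}$ and $\Gab\coloneqq\{x_3=0\}$, and the outer boundary is $\Gaf\coloneqq\p\Omf\setminus\Gac$. The displacement $w$ of the solid solves
\begin{equation}\label{wave}
w_{tt}-\Delta w+\alpha w_t=0,\qquad w(0)=0\qquad\text{in }\Ome.
\end{equation}
The fluid is described by its Lagrangian velocity $v$ and pressure $q$. With the particle map $\eta\coloneqq x+\int_0^t v$, the matrix $a\coloneqq(\na\eta)^{-1}$, and the stress
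\[
\sigma_{ij}\coloneqq a_{jl}a_{kl}\p_kv_i-a_{ji}q,
\]
the Navier-Stokes equations read
\begin{equation}\label{nse}
\p_tv_i=\p_j\sigma_{ij},\qquad a_{ji}\p_jv_i=0\qquad\text{in }\Omf,
\end{equation}
where repeated indices are summed. The velocities and the stresses match on the interfaces, and the fluid adheres to the outer walls:
\begin{equation}\label{bc}
w_t=v\quad\text{and}\quad\p_3w_i=\sigma_{i3}\quad\text{on }\Gac,
\qquad\quad v=0\quad\text{on }\Gaf.
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_k$ for the $L^2$ and $H^k$ norms over the domain of the function in question, and $\|\cdot\|_{s,\Gac}$ for the norm of $H^s(\Gac)$. The size of a solution is measured by
\[
Y\coloneqq\|v\|_3+\|v_t\|_2+\|v_{tt}\|+\|q\|_2+\|q_t\|_1
+\|\na w\|_2+\|w_t\|_2+\|w_{tt}\|_1+\|w_{ttt}\|.
\]

\begin{thm}[A~priori estimates and exponential decay]\label{T01}
There exist $\varepsilon_0>0$ and $C\geq1$, depending only on $\alpha,d_1,d_2$, with the following property. Let $(v,w,q,\eta,a)$ be a smooth solution of \eqref{wave}--\eqref{bc} on $[0,T)$, where $0<T\leq\infty$, such that
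\begin{equation}\label{data}
\|v(0)\|_4+\|q(0)\|_3+\|q_t(0)\|_2+\|w_t(0)\|_2\leq\varepsilon\leq\varepsilon_0.
\end{equation}
Then, with $\overline w\coloneqq w-\int_{\Gab}w-x_3\int_{\Ome}\p_3w$,
\begin{equation}\label{decay}
Y(t)+\|\overline w(t)\|_3\leq C\varepsilon\ee^{-t/C},\qquad t\in[0,T).
\end{equation}
If $T=\infty$, then $\|w(t)-(y_1,y_2,0)\|_3\leq C\varepsilon\ee^{-t/C}$ for some $y_1,y_2\in[-C\varepsilon,C\varepsilon]$.
\end{thm}

This contains \cite[Theorem~1]{KO2}, where $d_1=d_2=1$, as well as its extension to unequal widths in \cite[Section~3.3]{KO2}. Like that theorem, it is an a~priori statement about a given solution. The function $\overline w$ is included only for comparison with~\cite{KO2} and plays no role in our argument.

The difficulty of the problem is that the elastic energy is not dissipated directly. Applying a derivative $S$ in $(t,x_1,x_2)$ to the system gives an energy containing $\|\na Sw\|^2$, while the dissipation contains only $\|\na Sv\|^2$ and $\|Sw_t\|^2$. In \cite{KO2}, which relies on~\cite{KO1}, the missing term comes from an equipartition estimate. The wave equation is tested with $Sw$, and the fluid equation with $S\eta(t)-S\eta(\tau)$ plus an extension of $Sw(\tau)$. This produces additional error terms, some of which grow with $t-\tau$, and an ODE-type lemma is needed to deduce decay. Moreover, the case $S=\mathrm{id}$ has to be left out, so that $\int_{\Ome}w_t$ requires a separate argument.

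We avoid testing the fluid equation with a displacement. The viscous dissipation controls the trace of $v$ on $\Gac$. By the Dirichlet estimate for the Stokes system, it therefore controls the fluid stress, up to a constant pressure in each layer. This stress is the Neumann datum of $w$, and conservation of volume makes up for the unknown constants. As a result, the dissipation controls every term of $Y$, up to the single quantity $\|\na w_{tt}\|$. To recover it, we differentiate
\begin{equation}\label{Kdef}
K\coloneqq\int_{\Ome}\na w_t:\na w_{tt}
\end{equation}
in time and integrate by parts. The resulting boundary term need not be cancelled, because it contains $w_{ttt}=v_{tt}$, which the viscosity controls. Thus the standard energy, with $S=\mathrm{id}$ included, becomes a Lyapunov functional after a small correction.

Local well-posedness for free-boundary problems of this type goes back to Coutand and Shkoller~\cite{CS}. Small global solutions were obtained in \cite{IKLT1,IKLT2} with additional stabilizing terms, and in \cite{KO1,KO2} without them. The scheme of \cite{KO1} has since been adapted to curved domains with a vacuum bubble~\cite{IKO} and to a fluid-plate model~\cite{BKLM}. For an attached body without damping, Coutand~\cite{Co} proved global existence and convergence to flat-interface solutions. A key step in his proof is that the viscous dissipation controls time integrals of the horizontal derivatives of the displacement on the interface. This is the closest precedent we know for Step~3 in Section~\ref{sec_norms}.

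Several other ingredients are also borrowed. The differentiated energies, the bound of the norms by the energy, and the use of volume conservation to identify the final state follow~\cite{KO1,KO2}; here the volume also enters the decay estimate. Upgrading a tangential energy and a tangential dissipation separately by elliptic estimates is the method of Guo and Tice~\cite{GT} for viscous surface waves, where the Dirichlet Stokes estimate was used in this way by Wang, Tice, and Kim~\cite{WTK}. Perturbing the energy of a damped wave by a cross term is classical (see, e.g.,~\cite{HZ}), and removing $q_{tt}$ by an integration by parts in time is standard in the Lagrangian setting.

Section~\ref{sec_prelim} collects the estimates of the particle map and the classical elliptic estimates. Apart from the Sobolev, trace, and Poincar\'e inequalities, the latter are the only results we quote. Theorem~\ref{T01} is proven in Section~\ref{sec_proof}.

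\section{Preliminary results}\label{sec_prelim}

We write $A\lec B$ if $A\leq CB$ with $C$ depending only on $\alpha,d_1,d_2$, and $A\sim B$ if $A\lec B\lec A$. The horizontal gradient is $\p'=(\p_1,\p_2)$. We set $N\coloneqq1$ on $\Gat$ and $N\coloneqq-1$ on $\Gab$, and
\[
\cS\coloneqq\{\p_t^{j}\p_1^{k}\p_2^{l}\colon j,k,l\geq0,\ j+k+l\leq2\}.
\]
On each of the three layers we have the product and trace inequalities
\begin{gather}
\|\varphi\psi\|_k\lec\|\varphi\|_2\|\psi\|_k\quad(k=0,1,2),
\qquad
\|\varphi\psi\|\lec\|\varphi\|_1\|\psi\|_1,\label{prod}\\
\|\varphi\|_{k+1/2,\Gac}\lec\sum_{j\leq k}\|(\p')^j\varphi\|_1\quad(k=0,1,2),\label{trace}
\end{gather}
and the Poincar\'e inequality
\begin{equation}\label{poinc}
\|\varphi\|\lec\|\na\varphi\|+\Bigl|\int_\Sigma\varphi\Bigr|,
\end{equation}
where $\Sigma$ is the layer itself or either of its faces.

\subsection{The particle map and the nonlinear terms}\label{sec_map}

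Consider a time at which
\begin{equation}\label{small}
Y+\|\eta-x\|_3\leq\gamma,
\end{equation}
where $\gamma\in(0,1]$ is small. Implicit constants never depend on $\gamma$. By incompressibility $\det\na\eta=1$, so that
\[
a_{ij}=\tfrac12\epsilon_{imn}\epsilon_{jkl}\p_m\eta_k\p_n\eta_l
\qquad\text{and}\qquad\p_ia_{ij}=0.
\]
Since $a$ is quadratic in $\na\eta$ and $\eta_t=v$, the inequalities \eqref{prod} give
\begin{equation}\label{abounds}
\|b\|_2+\|b_t\|_2+\|b_{tt}\|_1\lec\gamma,
\qquad
\|a_{ttt}\|\lec\|\na v_{tt}\|+Y,
\end{equation}
where $b$ is any entry of $a-I$ or $aa^T-I$. Let $f$ be $q$ or an entry of $\na v$, so that $\|f\|_2+\|f_t\|_1\lec Y$. Then
\begin{equation}\label{comm}
\|bf\|_2+\|(bf)_t\|_1+\|[S,b]f\|\lec\gamma Y,\qquad S\in\cS,
\end{equation}
where $[S,b]f\coloneqq S(bf)-bSf$. Indeed, the first two terms are bounded by \eqref{prod} and \eqref{abounds}. If $S\neq\p_{tt}$, this bounds $S(bf)$, while $\|bSf\|\lec\|b\|_2\|Sf\|\lec\gamma Y$. If $S=\p_{tt}$, we apply \eqref{prod} to $[S,b]f=b_{tt}f+2b_tf_t$.

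Setting $F\coloneqq\sigma-\na v+qI$ and $g\coloneqq(\delta_{ji}-a_{ji})\p_jv_i$, we may thus rewrite the fluid equations as
\begin{equation}\label{lin}
-\Delta v+\na q=-v_t+\dv F,\quad\dv v=g\quad\text{in }\Omf,
\qquad
\p_3v-qe_3=\p_3w-Fe_3\quad\text{on }\Gac,
\end{equation}
with
\begin{equation}\label{Fg}
\|F\|_2+\|F_t\|_1+\|g\|_2+\|g_t\|_1\lec\gamma Y.
\end{equation}

Next, we express the conservation of volume of each fluid layer. By \eqref{bc} and $w(0)=0$, we have $\eta=x+w$ on $\Gac$. On $\Gaf$ we have $\eta=x$, and hence $a_{33}=\p_1\eta_1\p_2\eta_2-\p_2\eta_1\p_1\eta_2=1$. Integrating the identities $\p_k(a_{k3}\eta_3)=1$ over $\Omega_2$ and $\p_k(a_{k3}(\eta_3-1))=1$ over $\Omega_1$, we get
\[
\int_{\Gab}a_{33}w_3=\int_{\Gat}a_{33}w_3=0.
\]
For $\Gamma\in\{\Gab,\Gat\}$, it follows that
$|\int_\Gamma w_3|=|\int_\Gamma(1-a_{33})w_3|\lec\gamma\|w_3\|_1\lec\gamma Y+\gamma|\int_\Gamma w_3|$, by \eqref{poinc}. Hence, for small $\gamma$,
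\begin{equation}\label{vol}
\Bigl|\int_{\Gab}w_3\Bigr|+\Bigl|\int_{\Gat}w_3\Bigr|\lec\gamma Y.
\end{equation}

\subsection{Classical elliptic estimates}\label{sec_ell}

For smooth $\varphi$ on $\overline{\Ome}$, the Dirichlet and Neumann estimates for the Laplacian \cite[Chapter~2]{LM} are
\begin{align}
\|\varphi\|_2&\lec\|\Delta\varphi\|+\|\varphi\|_{3/2,\Gac},\label{LD}\\
\|\varphi\|_2&\lec\|\Delta\varphi\|+\|\p_3\varphi\|_{1/2,\Gac}
\qquad\text{if }\textstyle\int_{\Ome}\varphi=0.\label{LN}
\end{align}
For smooth $(u,p)$ on $\overline{\Omf}$ with $u=0$ on $\Gaf$, and $k=0,1$, their Stokes counterparts are
\begin{align}
\|u\|_{k+2}+\|\na p\|_k&\lec\|\na p-\Delta u\|_k+\|\dv u\|_{k+1}+\|u\|_{k+3/2,\Gac},\label{SD}\\
\|u\|_{k+2}+\|p\|_{k+1}&\lec\|\na p-\Delta u\|_k+\|\dv u\|_{k+1}+\|\p_3u-pe_3\|_{k+1/2,\Gac}.\label{SN}
\end{align}
Inequality \eqref{SD} is Cattabriga's estimate \cite{Ca,AG} on each periodic layer. Inequality \eqref{SN} is also well known, but it is often stated for the symmetric gradient, so we deduce it from \eqref{SD}. Denote its left and right sides by $A$ and $B$, and let $h\coloneqq\p_3u-pe_3$. If $P$ is a horizontal derivative of order at most $k+1$, then
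\[
\|\na Pu\|^2=\int_{\Omf}P(\na p-\Delta u)\cdot Pu+\int_{\Omf}Pp\,P\dv u-\int_{\Gac}N\,Ph\cdot Pu\lec AB.
\]
Here we moved one derivative onto $Pu$ in the first integral when $P$ has order $k+1$, and used the $H^{-1/2}$--$H^{1/2}$ duality in the last. By \eqref{trace} and \eqref{poinc}, $\|u\|_{k+3/2,\Gac}\lec(AB)^{1/2}$. Since $p=\p_3u_3-h_3$ on $\Gac$, the inequalities \eqref{SD} and \eqref{poinc} give $A\lec B+(AB)^{1/2}$, and \eqref{SN} follows.

\section{Proof of the main result}\label{sec_proof}

We define the energy and the dissipation by
\[
E\coloneqq\frac12\sum_{S\in\cS}\bigl(\|Sv\|^2+\|Sw_t\|^2+\|\na Sw\|^2\bigr),
\qquad
D\coloneqq\sum_{S\in\cS}\bigl(\|\na Sv\|^2+\alpha\|Sw_t\|^2\bigr).
\]
Clearly $|K|\leq E\lec Y^2$. Also, $\|Sv\|_1^2\lec D$ for all $S\in\cS$, since $Sv=0$ on $\Gaf$. In Sections~\ref{sec_norms}--\ref{sec_energy} we show that, whenever \eqref{small} holds with $\gamma$ sufficiently small,
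\begin{gather}
Y^2\lec\min\{E,D\}+\|\na w_{tt}\|^2,\label{A}\\
c_0Y^2\leq\ddt K+C_0D,\label{B}\\
\ddt(E-R)+D\lec\gamma(D+Y^2),\qquad|R|\lec\gamma Y^2.\label{C}
\end{gather}
Here $c_0>0$ and $C_0\geq1$ do not depend on $\gamma$, and $R$ is the cubic term defined in \eqref{Rdef}. We first explain how these three estimates imply the theorem.

\begin{proof}[Proof of Theorem~\ref{T01}]
Since $\|\na w_{tt}\|^2\leq2E$, the estimate \eqref{A} gives $E\sim Y^2$. Let $\lambda\coloneqq1/(4C_0)$ and
\[
L\coloneqq E-R-\lambda K.
\]
By \eqref{B} and \eqref{C}, we have $L'+\frac34D+c_0\lambda Y^2\leq C\gamma(D+Y^2)$. We fix $\gamma$ so small that $|R|\leq E/4$ and $C\gamma\leq\min\{3/4,c_0\lambda/2\}$. Then
\[
L\sim Y^2\qquad\text{and}\qquad L'\leq-\tfrac12c_0\lambda Y^2.
\]
Consequently, $Y(t)\leq CY(0)\ee^{-t/C}$ provided \eqref{small} holds on $[0,t]$.

At $t=0$ we have $w=0$, $a=I$, and $a_t=-\na v$, and so the equations give
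\[
w_{tt}=-\alpha w_t,\qquad w_{ttt}=\Delta w_t+\alpha^2w_t,\qquad v_t=\Delta v-\na q,
\]
as well as $\|v_{tt}\|\lec\|\sigma_t\|_1\lec\|v_t\|_2+\|q_t\|_1+\|v\|_3(\|v\|_2+\|q\|_1)$. Thus \eqref{data}, with $\varepsilon_0\leq1$, implies $Y(0)\lec\varepsilon$. As long as \eqref{small} holds, we therefore have $Y(t)\leq C\varepsilon\ee^{-t/C}$ and
\[
Y(t)+\|\eta(t)-x\|_3\leq Y(t)+\int_0^tY\leq C\varepsilon.
\]
If $C\varepsilon_0\leq\gamma/2$, then by continuity \eqref{small} holds on all of $[0,T)$. This proves \eqref{decay}, since $\int_{\Gab}\overline w=0$ and \eqref{poinc} give $\|\overline w\|_3\lec\|\na w\|_2$.

Finally, let $T=\infty$. The limit $y\coloneqq\lim_{t\to\infty}w(t)=\int_0^\infty w_t$ exists in $H^2$, and $\|w(t)-y\|_2\leq\int_t^\infty Y$. As $\|\na w\|_2\leq Y\to0$, the function $y$ is constant, and $\|w(t)-y\|_3\leq C\varepsilon\ee^{-t/C}$. Taking $t=0$ gives $|y|\leq C\varepsilon$, and letting $t\to\infty$ in \eqref{vol} gives $y_3=0$.
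\end{proof}

\subsection{Bounding the norms by the energy and by the dissipation}\label{sec_norms}

For \eqref{A}, it suffices to show that $Y\lec M$, where
\[
M\coloneqq\min\{E,D\}^{1/2}+\|\na w_{tt}\|+\gamma Y,
\]
since the term $\gamma Y$ can then be absorbed.

\medskip\noindent\emph{Step 1. Reduction to the displacement.}
We have $\|Sv\|+\|Sw_t\|\lec M$ for all $S\in\cS$. Moreover, $\|w_t\|_{3/2,\Gac}=\|v\|_{3/2,\Gac}\lec M$, because \eqref{trace} bounds this norm by $E^{1/2}$ when applied in the solid, and by $D^{1/2}$ when applied in the fluid. Using \eqref{LD} for $\Delta w_t=w_{ttt}+\alpha w_{tt}$, we get $\|w_t\|_2\lec M$. Together with \eqref{wave}, this gives
\begin{equation}\label{s1}
\|v_{tt}\|+\|w_t\|_2+\|w_{tt}\|_1+\|w_{ttt}\|+\|\Delta w\|_1\lec M.
\end{equation}
We apply \eqref{SN} with $k=0$ to the time derivative of \eqref{lin}, and with $k=1$ to \eqref{lin} itself. By \eqref{Fg},
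\begin{align*}
\|v_t\|_2+\|q_t\|_1&\lec\|v_{tt}\|+\|w_t\|_2+\gamma Y\lec M,\\
\|v\|_3+\|q\|_2&\lec\|v_t\|_1+\|\na w\|_2+\gamma Y\lec M+\|\na w\|_2.
\end{align*}
Since $\p_{33}w=\Delta w-\p_{11}w-\p_{22}w$, the bound \eqref{s1} also yields
\begin{equation}\label{hess}
\|\na^2w\|_1\lec M+\|\p'w\|_2.
\end{equation}
Altogether,
\[
Y\lec M+Z,\qquad\text{where }Z\coloneqq\|\p'w\|_2+\|\p_3w\|.
\]
It remains to prove that $Z\lec M+E^{1/2}$ and $Z\lec M+D^{1/2}$, as these together give $Z\lec M$.

\medskip\noindent\emph{Step 2. The bound by the energy.}
By \eqref{LD} for $\p'w$, along with \eqref{trace} and \eqref{s1},
\[
Z\lec\|\Delta w\|_1+\|\p'w\|_1+\|(\p')^2w\|_1+\|\p_3w\|\lec M+E^{1/2}.
\]

\medskip\noindent\emph{Step 3. The bound by the dissipation.}
By \eqref{trace}, we have $\|v\|_{5/2,\Gac}\lec D^{1/2}$. Hence \eqref{SD} with $k=1$, applied to \eqref{lin}, gives
\[
\|v\|_3+\|\na q\|_1\lec\|v_t\|_1+\|v\|_{5/2,\Gac}+\gamma Y\lec M+D^{1/2}.
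\]
The function $\p'w$ has mean zero, and $\p_3\p'w=\p'(\p_3v-qe_3+Fe_3)$ on $\Gac$. Thus, by \eqref{LN},
\begin{equation}\label{s3}
\|\p'w\|_2\lec\|\Delta w\|_1+\|v\|_3+\|\na q\|_1+\gamma Y\lec M+D^{1/2}.
\end{equation}
In view of \eqref{hess}, \eqref{s3}, and \eqref{poinc}, we only need to bound one average of each component of $\p_3w$. For $i=1,2$, the boundary condition in \eqref{lin} gives
\[
\Bigl|\int_{\Gab}\p_3w_i\Bigr|=\Bigl|\int_{\Gab}(\p_3v_i+F_{i3})\Bigr|\lec\|v\|_2+\gamma Y\lec M+D^{1/2},
\]
while, by \eqref{vol},
\[
\Bigl|\int_{\Ome}\p_3w_3\Bigr|=\Bigl|\int_{\Gat}w_3-\int_{\Gab}w_3\Bigr|\lec\gamma Y\leq M.
\]
Therefore $Z\lec M+D^{1/2}$, which completes the proof of \eqref{A}.

\subsection{The bound on \texorpdfstring{$\na w_{tt}$}{the remaining term}}\label{sec_cross}

We turn to \eqref{B}. Differentiating \eqref{Kdef}, integrating by parts, and using $w_{ttt}=v_{tt}$ on $\Gac$, we obtain
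\[
\|\na w_{tt}\|^2-\ddt K
=-\int_{\Ome}\na w_t:\na w_{ttt}
=\int_{\Ome}\Delta w_t\cdot w_{ttt}-\int_{\Gac}N\,\p_3w_t\cdot v_{tt}.
\]
The right-hand side is at most $C\|w_t\|_2(\|w_{ttt}\|+\|v_{tt}\|_1)\leq CYD^{1/2}$. By \eqref{A}, there is thus $c_0>0$ such that
\[
2c_0Y^2\leq D+\|\na w_{tt}\|^2\leq\ddt K+D+CYD^{1/2},
\]
and \eqref{B} follows from Young's inequality.

\subsection{Derivation of the energy inequality}\label{sec_energy}

It remains to prove \eqref{C}. We apply $S\in\cS$ to \eqref{wave} and to the first equation in \eqref{nse}, test with $Sw_t$ and $Sv$, respectively, and add. The boundary terms cancel by \eqref{bc}, which leaves
\begin{equation}\label{id}
\frac12\ddt\bigl(\|Sv\|^2+\|Sw_t\|^2+\|\na Sw\|^2\bigr)+\alpha\|Sw_t\|^2+\int_{\Omf}S\sigma_{ij}\,\p_jSv_i=0.
\end{equation}
We have $S\sigma_{ij}=\p_jSv_i-a_{ji}Sq+r_{ij}$, where
\[
r_{ij}\coloneqq(a_{jl}a_{kl}-\delta_{jk})\p_kSv_i+[S,a_{jl}a_{kl}]\p_kv_i-[S,a_{ji}]q.
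\]
By the divergence condition in \eqref{nse}, we also have
\[
G_S\coloneqq a_{ji}\p_jSv_i=-[S,a_{ji}]\p_jv_i.
\]
The estimates \eqref{abounds} and \eqref{comm} give $\|r\|\lec\gamma(D^{1/2}+Y)$ and $\|G_S\|\lec\gamma Y$. Since $\|Sq\|\lec Y$ unless $S=\p_{tt}$, summing \eqref{id} over $S\in\cS$ yields
\begin{equation}\label{almost}
\ddt E+D\leq\int_{\Omf}q_{tt}G+C\gamma(D+Y^2),
\end{equation}
where $G\coloneqq G_{\p_{tt}}=-\p_{tt}a_{ji}\,\p_jv_i-2\p_ta_{ji}\,\p_j\p_tv_i$. We set
\begin{equation}\label{Rdef}
R\coloneqq\int_{\Omf}q_tG,
\end{equation}
so that $|R|\lec\gamma Y^2$ and $\int_{\Omf}q_{tt}G=R'-\int_{\Omf}q_tG_t$. By \eqref{prod}, \eqref{small}, and \eqref{abounds},
\[
\|G_t\|\lec\|a_{ttt}\|\,\|v\|_3+\|a_{tt}\|_1\|v_t\|_2+\|a_t\|_2\|\na v_{tt}\|\lec\gamma(D^{1/2}+Y).
\]
Hence $|\int_{\Omf}q_tG_t|\lec\gamma(D+Y^2)$, and \eqref{almost} becomes \eqref{C}.

\end{document}
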